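# Restriction of genuine representations to the derived subgroup and four R-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the multiplicities in the restriction of an irreducible genuine representation of a $p$-adic covering group to the derived subgroup, in terms of four finite groups and the multiplicity for its cuspidal support. For all subquotients of principal series of a Brylinski–Deligne cover of a split group, tame or wild, these are component groups attached to the L-parameter, and the constant is explicit. Gao, Shahidi and Szpruch stated a formula with three groups for unitary unramified principal series and conjectured it in general. We show that it fails for certain covers of $\mathrm{GL}_2$, and we determine exactly the tame covers for which it holds on the unramified principal series.

## 1. Introduction

Let $F$ be a finite extension of $\mathbf Q_p$ and $\mathbf G$ a connected reductive $F$-group. Put $G=\mathbf G(F)$ and $G_0=\mathbf G_{\rm der}(F)$. Let $\overline G$ be a central extension of $G$ by $\mu_n$, and let $\overline G_0$ be the preimage of $G_0$. An irreducible genuine representation of $\overline G$ restricts to a finite direct sum of irreducible representations of $\overline G_0$. This paper is about the multiplicities in that sum.

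For linear groups they are expected to be given by restricting representations of component groups [AP, Cho]. This is known for unitary principal series [Key] and, more generally, for principal series and unipotent representations [ABPS, So1]. For the related behaviour of R-groups of inner forms of $\mathrm{SL}_r$, see [CL, CG].

For Brylinski–Deligne covers of split groups, the problem was taken up by Gao, Shahidi and Szpruch [GSS]. In general there is no natural map from $\overline G^\vee$ to $\overline G_0^\vee$, but both map to a third group $\overline H^\vee$. Parameters $\phi,\phi_0$ with a common image therefore give three component groups $S_\phi,S_{\phi_0}\subset S^\diamondsuit$. The formula proposed in [GSS] is
$$\dim\mathrm{Hom}_{\overline G_0}(\pi_\rho,\pi_\tau)=e\cdot\big\langle \mathrm{Ind}_{S_\phi}^{S^\diamondsuit}\tau,\ \mathrm{Ind}_{S_{\phi_0}}^{S^\diamondsuit}\rho\big\rangle_{S^\diamondsuit},\tag{1.1}$$
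where $\tau,\rho$ are the enhancements and $\langle-,-\rangle$ is the dimension of the Hom space. It is [GSS, Theorem 1.6] for unitary unramified principal series with $p\nmid n$. With an unspecified constant $e$, it is [GSS, Conjecture 1.3(ii)] in general. All references to [GSS] are to the arXiv version.

It turns out that three groups do not suffice. An element of $S_\phi\cap S_{\phi_0}$ also acts on the multiplicity space of the inducing datum, and it contributes only when it acts there by a scalar. These elements form a fourth group $S^\natural$. Once it is included, no hypothesis of unitarity, unramifiedness or tameness is needed.

### 1.1. Main results

**1.1.1.** Our formulas involve finite groups $S^\natural\subset S_1,S_0\subset S^\diamondsuit$ and irreducible projective representations $\tau$ of $S_1$ and $\rho$ of $S_0$. They all have the form
$$\dim\mathrm{Hom}_{\overline G_0}(\pi_\rho,\pi_\tau)=\frac{e\,|S^\natural|}{|S_1|\,|S_0|}\sum_{x\in S^\diamondsuit}\langle\tau,{}^x\rho\rangle_{S^\natural}.\tag{1.2}$$
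The cocycles and the conjugates ${}^x\rho$ are defined in §2.2. In §§2–3 the group and the cover are arbitrary.

**Theorem 1.1** (Theorems 2.3 and 3.6). *Let $\sigma$ be an irreducible genuine representation of a Levi subgroup $\overline M$. Let $\sigma_0$ be a constituent of its restriction to $\overline M\cap\overline G_0$, of multiplicity $e$.*

*(i) If $\sigma$ is a discrete series, then (1.2) holds for all constituents of the representations induced from $\sigma$ and $\sigma_0$. Here $S_1,S_0$ are the two Knapp–Stein R-groups.*

*(ii) If $\sigma$ is supercuspidal, not necessarily unitary, then there are groups $R^\natural\subset R_\sigma,R_{\sigma_0}\subset R^\diamondsuit$ and a finite $R^\diamondsuit$-set $\mathcal E$ with the following property. The irreducible representations with cuspidal support $\sigma$, respectively $\sigma_0$, are labelled by pairs $(E,\tau)$, respectively $(E,\rho)$, with $E\in\mathcal E$. Formula (1.2) holds with the four stabilizers of $E$, and as $\sigma_0$ and $\rho$ vary it gives the whole restriction.*

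Part (ii) applies to every irreducible genuine representation of $\overline G$.

**1.1.2.** In §4 we take a Brylinski–Deligne cover of a split group, with quadratic form $Q$ and bilinear form $B_Q$. Let $Y\supset Y_0$ be the cocharacter lattices of maximal split tori $T\subset G$ and $T_0=T\cap G_0$. Put
$$Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\mathbf Z\},\qquad Y^\natural=\{y\in Y:B_Q(y,Y_0)\subset n\mathbf Z\},$$
$$Y^\diamondsuit=Y_0\cap Y_{Q,n},\qquad Y_{0,Q,n}=Y_0\cap Y^\natural,\qquad d=[Y^\natural:Y_{Q,n}+Y_{0,Q,n}].$$
The lattices $Y_{Q,n}$, $Y_{0,Q,n}$, $Y^\diamondsuit$ are the character lattices of $\overline G^\vee$, $\overline G_0^\vee$, $\overline H^\vee$. The lattice $Y^\natural$, used for another purpose in [GSS, §5.2], defines a fourth dual group and hence a fourth component group $S^\natural$.

**Theorem 1.2** (Theorem 4.4). *Let $n$ and $p$ be arbitrary, and let $\chi$ be any genuine character of $Z(\overline T)$. The irreducible subquotients of the principal series $I(\chi)$ can be labelled by parameters $\phi=(\phi_\chi,N)$ and projective representations $\tau$ of $S_\phi$, and likewise for $\overline G_0$, so that the following hold.*

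*(i) Every constituent of $\pi_\tau|_{\overline G_0}$ has a parameter $\phi_0=(\phi_\omega,N)$, where $\omega$ is a character of $Z(\overline T_0)$ agreeing with $\chi$ on $Z(\overline T)\cap\overline T_0$.*

*(ii) For every such $\omega$, formula (1.2) holds with $S_1=S_\phi$, $S_0=S_{\phi_0}$ and $e=d\,|d|_F^{-1/2}$.*

**1.1.3.** In §5 we decide when (1.1) is correct. Let $Y^W$ be the sublattice of $Y$ fixed by the Weyl group.

**Theorem 1.3** (Theorem 5.2). *Assume that $p\nmid n$ and that $\overline G$ splits over $\mathbf G(O_F)$. For unramified $\chi$ the enhancements above are ordinary representations, and the following are equivalent.*

*(a) $Y^\natural=Y_{Q,n}+Y_{0,Q,n}+Y^W$.*

*(b) Formula (1.1) holds for all irreducible subquotients of all unramified principal series.*

*(c) Formula (1.1) holds for all unitary unramified principal series.*

*If (a) fails, then (c) fails for every labelling of the constituents and every constant $e$.*

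Condition (a) holds for Kazhdan–Patterson and Savin covers, but fails for a fourfold cover of $\mathrm{GL}_2$. Thus [GSS, Theorem 1.6 and Conjecture 1.3(ii)] are false as stated. Example 5.3 verifies this directly and can be read on its own.

### 1.2. Several remarks

(i) Nothing new is proved about supercuspidal representations of $\overline G$, for which Theorem 1.1 is a tautology. Outside the principal series, we do not identify the four groups with component groups. The cocycles are defined by explicit algebras, but we give no closed formula for them.

(ii) Reading multiplicities from commuting algebras goes back to Keys [Key], and is also the method of [GSS]. Section 3 adapts the use of intertwining operators by Heiermann [Hei] and Solleveld [So2]; see [HW] for covers of classical groups.

(iii) The parametrization in §4 is a means to the multiplicity formula. It follows the pattern of [KL, Ree, ABPS, AMS]. For Iwahori-spherical representations of tame covers, see [DGW].

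## 2. Restriction and four R-groups

### 2.1. Covering groups

Representations are smooth and genuine, and a bar denotes the preimage in $\overline G$. We use the basic theory for covers freely: the geometric lemma, cuspidal support, second adjointness, and the rationality and product formula for standard intertwining operators [Li, KS, FP, FS].

Fix a Levi subgroup $M$, and put $M_0=M\cap G_0$ and $W=N_G(M)/M$. The letters $P,P'$ denote parabolic subgroups with Levi factor $M$, and $I_P$ is normalized induction. Fix a special maximal compact subgroup $K$ in good position relative to $M$, and use it to normalize the measures on root subgroups. Choose representatives $\dot x\in\overline K\cap\overline G_0$ of the elements $x\in W$, with $\dot 1=1$. Since $G=MG_0$, restriction of functions identifies $I_P(\sigma)|_{\overline G_0}$ with the representation induced from $\sigma|_{\overline M_0}$.

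Let $\Xi$ be the character group of the finite abelian group $\overline G/Z(\overline G)\overline G_0$. If $Z(\overline G)$ acts on $\Pi$ by scalars, then
$$\mathrm{End}_{\overline G_0}(\Pi)=\bigoplus_{\xi\in\Xi}\mathrm{Hom}_{\overline G}(\Pi,\Pi\otimes\xi).$$
We say that the $\xi$-summand has *weight* $\xi$.

### 2.2. An algebra of intertwiners

Let $\sigma$ be an irreducible representation of $\overline M$. All constituents of $\sigma|_{\overline M_0}$ have the same multiplicity $e$. Choose a constituent $\sigma_0$ and an $\overline M_0$-projection $\epsilon$ of $\sigma$ onto one copy of it. Put ${}^x\sigma(m)=\sigma(\dot x^{-1}m\dot x)$ and
$$\mathbb D_x=\mathrm{Hom}_{\overline M_0}({}^x\sigma,\sigma)=\bigoplus_{\xi}\mathbb D_x^\xi,\qquad \mathbb D_x^\xi=\mathrm{Hom}_{\overline M}({}^x\sigma,\sigma\otimes\xi).$$
An element $u\in\mathbb D_x$ defines a $\overline G_0$-map $I_P\sigma\to I_{xP}\sigma$ by
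$$(u\varphi)(g)=u\big(\varphi(\dot x^{-1}g)\big),\qquad g\in\overline G_0.\tag{2.1}$$
Composition makes $\mathbb D=\bigoplus_x\mathbb D_x$ an algebra graded by $W\times\Xi$, and (2.1) preserves weights. By Schur's lemma, each nonzero $\mathbb D_x^\xi$ is spanned by one unit, which we call *homogeneous*.

Put $\mathbb A_x=\mathbb D_x^1$ and $\mathbb B_x=\epsilon\mathbb D_x\epsilon$. Let $W^\diamondsuit$, $W_\sigma$, $W_{\sigma_0}$ be the groups of those $x$ for which $\mathbb D_x$, $\mathbb A_x$, $\mathbb B_x$, respectively, is nonzero. The last two are the stabilizers of $\sigma$ and $\sigma_0$. The fourth group is
$$W^\natural=\{x\in W_\sigma:\ \mathbb A_x\text{ commutes with }\mathbb D_1\}\subset W_\sigma\cap W_{\sigma_0}.$$

Now let $S^\diamondsuit$ be a finite group with a homomorphism $\mathrm{pr}:S^\diamondsuit\to W^\diamondsuit$ and a scalar 2-cocycle $c$. Let $S_1,S_0,S^\natural$ be the preimages of $W_\sigma,W_{\sigma_0},W^\natural$. Form the algebra
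$$\mathbb D[S^\diamondsuit]=\bigoplus_s\mathbb D_{\mathrm{pr}(s)}\otimes[s]\ \subset\ \mathbb D\otimes\mathbf C[S^\diamondsuit,c],$$
and write $\mathbb D_s,\mathbb A_s,\mathbb B_s$ for its pieces of degree $s$. It is a twisted group algebra of a subgroup of $S^\diamondsuit\times\Xi$, hence semisimple. It contains the twisted group algebras $\mathbb A[S_1]=\bigoplus\mathbb A_s$ and $\mathbb B[S_0]=\bigoplus\mathbb B_s$.

The subalgebra $\mathbb A[S^\natural]$ is the centralizer of $\mathbb D_1$ in $\mathbb A[S_1]$, so every homogeneous unit normalizes it. Two homogeneous units of degree $x$ differ by a unit of $\mathbb D_1$. Hence $S^\diamondsuit$ acts canonically on $\mathbb A[S^\natural]$, with
$$u\,a=x(a)\,u\qquad(u\in\mathbb D_x,\ a\in\mathbb A[S^\natural]).\tag{2.2}$$
For a $\mathbb B[S_0]$-module $\rho$, define the $\mathbb A[S^\natural]$-module ${}^x\rho$ by $a\mapsto\rho(x^{-1}(a)\epsilon)$.

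### 2.3. The multiplicity formula

**Definition 2.1.** Let $\Pi$ be a semisimple representation of $\overline G$ of finite length on which $Z(\overline G)$ acts by scalars. A *presentation* of $\Pi$ is a surjective, weight-preserving algebra homomorphism $\mathbb D[S^\diamondsuit]\to\mathrm{End}_{\overline G_0}(\Pi)$.

Given a presentation, $\mathbb A[S_1]$ maps onto $\mathrm{End}_{\overline G}(\Pi)$ and $\mathbb B[S_0]$ maps onto $\mathrm{End}_{\overline G_0}(\epsilon\Pi)$. Therefore
$$\Pi=\bigoplus_\tau\tau\otimes\pi_\tau,\qquad\epsilon\Pi=\bigoplus_\rho\rho\otimes\pi_\rho,$$
where $\tau,\rho$ run over the simple modules that occur. The $\pi_\tau$ are irreducible and distinct, and so are the $\pi_\rho$. Every constituent of $\Pi|_{\overline G_0}$ lies in $\epsilon\Pi$ for some choice of $\sigma_0$.

**Proposition 2.2.** *Formula (1.2) holds for every presentation.*

*Proof.* The left side of (1.2) is the multiplicity of the bimodule $\mathrm{Hom}_{\mathbf C}(\rho,\tau)$ in $\mathrm{Hom}_{\overline G_0}(\epsilon\Pi,\Pi)$, which is the image of $\mathbb D[S^\diamondsuit]\epsilon$. The kernel of the presentation is an ideal graded by weights. Its unit element therefore lies in $\mathbb A[S_1]$, and it kills $\tau$. So we may compute the multiplicity in $\mathbb D[S^\diamondsuit]\epsilon$ itself.

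Choose generators $a_s\in\mathbb A_s$ and $b_t\in\mathbb B_t$. By orthogonality of characters, the multiplicity is
$$\frac1{|S_1||S_0|}\sum_{\substack{s\in S_1,\ t\in S_0,\ x\in S^\diamondsuit\\ sx=xt}}\mathrm{tr}\,\tau(a_s^{-1})\cdot\mathrm{tr}\,\rho(b_t)\cdot\mathrm{tr}(T_{s,t}\mid\mathbb D_x\epsilon),\tag{2.3}$$
where $T_{s,t}(u)=a_sub_t^{-1}$. Each term is independent of the choice of generators.

Suppose that $s\notin S^\natural$. Conjugation by $a_s$ acts on the lines $\mathbb D_1^\xi$ through a nontrivial character of the group $\{\xi:\mathbb D_1^\xi\ne0\}$. Its trace on $\mathbb D_1$ is therefore zero. This trace is also the sum of the traces on those simple factors of $\mathbb D_1$ which it preserves. On such a factor it is conjugation by a matrix $T$ of finite order, and has trace $|\mathrm{tr}\,T|^2$. Hence every such $T$ has trace zero. Now $\mathbb D_x\epsilon$ is a simple left $\mathbb D_1$-module of dimension $e$, on which $T_{s,t}$ implements conjugation by $a_s$. So $\mathrm{tr}\,T_{s,t}=0$.

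Suppose that $s\in S^\natural$. We may take $b_t=x^{-1}(a_s)\epsilon$. Then $T_{s,t}$ is the identity by (2.2), and has trace $e$. Summing over $s\in S^\natural$ turns (2.3) into (1.2). ∎

### 2.4. Tempered representations

Let $\sigma$ be a discrete series. Let $\Sigma^0$ be the set of reduced roots whose Harish-Chandra $\mu$-function vanishes at $\sigma$, and let $W^0\subset W_\sigma$ be the group generated by their reflections. The standard intertwining operators $J_{P'|P}$ are integrals over unipotent subgroups of $G_0$. Thus, for the meromorphic families,
$$u\,J_{P'|P}=J_{xP'|xP}\,u\qquad(u\in\mathbb D_x).\tag{2.4}$$
In particular, $\Sigma^0$ is $W^\diamondsuit$-stable and is the same for $\sigma_0$.

Let $R^\diamondsuit$ be the stabilizer in $W^\diamondsuit$ of a positive system of $\Sigma^0$, so that $W^\diamondsuit=W^0\rtimes R^\diamondsuit$. Let $R_\sigma,R_{\sigma_0},R^\natural$ be its intersections with $W_\sigma,W_{\sigma_0},W^\natural$. The first two are the Knapp–Stein R-groups.

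We use the following results of [Li, Luo].

- Suitable scalar multiples $\mathcal N_{P'|P}$ of the $J_{P'|P}$ are regular at $\sigma$ and satisfy $\mathcal N_{P''|P'}\mathcal N_{P'|P}=\mathcal N_{P''|P}$ and $\mathcal N_{P|P}=1$.
- $\mathrm{End}_{\overline G}(I_P\sigma)=\bigoplus_{r\in R_\sigma}\mathcal N_{P|rP}\,\mathbb A_r$.
- Representations induced from nonconjugate discrete series are disjoint.

**Theorem 2.3.** *The representation $I_P\sigma$ has a bijective presentation with $S^\diamondsuit=R^\diamondsuit$. Hence (1.2) holds with the groups $R^\natural,R_\sigma,R_{\sigma_0},R^\diamondsuit$.*

*Proof.* Send $u\in\mathbb D_x$ to $\mathcal N_{P|xP}\,u$. By (2.4), this is multiplicative up to a scalar cocycle of $R^\diamondsuit$. It is bijective in weight $1$. In weight $\xi$ both sides vanish unless $\sigma\otimes\xi\simeq{}^x\sigma$ for some $x\in R^\diamondsuit$. In that case, multiplication by a homogeneous unit reduces the assertion to weight $1$. Apply Proposition 2.2. ∎

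## 3. Reduction to the cuspidal support

In this section $\sigma$ is supercuspidal.

### 3.1. Formal families

Let $\mathfrak a=\mathfrak a_M/\mathfrak a_G$, and let $H:\overline M\to\mathfrak a$ be the Harish-Chandra map. Let $\Lambda$ be the completed symmetric algebra of $\mathfrak a_{\mathbf C}$, with maximal ideal $\mathfrak m$ and fraction field $\mathcal K$. Let $\hat\sigma=\sigma\otimes\Lambda$, where $m\in\overline M$ acts by $\sigma(m)\otimes\exp H(m)$. Put
$$\mathcal P=\bigoplus_PI_P\hat\sigma,\qquad\mathcal H=\mathrm{End}_{\overline G}(\mathcal P),\qquad\mathcal D=\mathrm{End}_{\overline G_0}(\mathcal P).$$
Restriction of functions to $\overline K$ shows that $\mathcal P$ is free over $\Lambda$. Formula (2.1), with $u\otimes x$ in place of $u$, embeds $\mathbb D$ in $\mathcal D$.

Expansion at $\sigma$ gives $\Lambda$-linear maps $J_{P'|P}:I_P\hat\sigma\to\mathcal K\otimes_\Lambda I_{P'}\hat\sigma$ satisfying (2.4). Each is a product of operators between adjacent parabolic subgroups. Suppose that $P,P'$ are adjacent along a reduced root $\alpha$ of $P$, with coroot $t_\alpha\in\mathfrak a$. Then $J_{P'|P}$ is induced from the rank one Levi subgroup $M_\alpha\supset M$, and is a Laurent series in $t_\alpha$. The composite $J_{P|P'}J_{P'|P}$ is a nonzero scalar $j_\alpha=j_{-\alpha}\in\mathbf C((t_\alpha))$. We now let $\Sigma^0$ be the set of $\alpha$ for which $J_{P'|P}$ has a pole.

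**Lemma 3.1.** *Suppose that $J_{P'|P}$ has a pole of order $k\geq1$. Then $W$ contains the reflection $w_\alpha$, it lies in $W^\natural$, and $t_\alpha^kJ_{P'|P}\equiv a\pmod{t_\alpha}$ for a nonzero $a\in\mathbb A_{w_\alpha}$.*

*Proof.* Work in $\overline M_\alpha$. The leading coefficient is a nonzero map $I_P\sigma\to I_{P'}\sigma$. Evaluation at $1$ gives a nonzero map from the Jacquet module $r_{P'}I_P\sigma$ to $\sigma$. This map kills functions supported in the open cell, for which the integral is entire. By the geometric lemma, $N_{M_\alpha}(M)/M=\{1,w_\alpha\}$, and the map is $\varphi\mapsto a(\varphi(\dot w_\alpha^{-1}))$ with $a\in\mathbb A_{w_\alpha}$.

Thus the leading coefficient is $a$, and it commutes with $\mathbb D_1$ by (2.4). The congruence follows because $w_\alpha$ acts trivially on $\Lambda/(t_\alpha)$. ∎

The set $\Sigma^0$ is $W^\diamondsuit$-stable and is the same for $\sigma_0$. Define $W^0$ and the four R-groups from it as in §2.4. Lemma 3.1 gives $W^0\subset W^\natural$.

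### 3.2. The endomorphism algebras

Fix $P,P'$ and generators $a_w\in\mathbb A_w$. Consider maps on $I_P\hat\sigma$ of the form
$$h=\sum_{w\in W_\sigma}h_w,\qquad h_w=f_w\,J_{P'|wP}\,a_w,\quad f_w\in\mathcal K.\tag{3.1}$$
Call $h$ *regular* at a height one prime $\mathfrak p\subset\Lambda$ if its image lies in $\Lambda_{\mathfrak p}\otimes I_{P'}\hat\sigma$.

**Lemma 3.2.** *(i) If $\mathfrak p\neq(t_\alpha)$ for all $\alpha\in\Sigma^0$, then $h$ is regular at $\mathfrak p$ if and only if all $f_w$ lie in $\Lambda_{\mathfrak p}$.*

*(ii) If $\mathfrak p=(t_\alpha)$ with $\alpha\in\Sigma^0$, then $h$ is regular at $\mathfrak p$ if and only if every $h_w+h_{w_\alpha w}$ is.*

*(iii) The expression (3.1) is unique. The space $\mathrm{Hom}_{\overline G}(I_P\hat\sigma,I_{P'}\hat\sigma)$ consists of the maps (3.1) which are regular at every $\mathfrak p$, and it is finite over $\Lambda$.*

*Proof.* Put $\ell_w(\varphi)=(J_{P'|wP}a_w\varphi)(1)$. This is an integral over the $P'$-orbit $O_w$ of $P\dot w^{-1}$ in $P\backslash G$, and it vanishes if $\varphi$ vanishes on the closure of $O_w$. These orbits are distinct. Taking $\varphi$ supported near $P\dot w^{-1}$, we can arrange that $\ell_w(\varphi)\in\hat\sigma\setminus\mathfrak m\hat\sigma$, and that $\ell_{w'}(\varphi)=0$ for all $w'\neq w$ with $\dim O_{w'}\leq\dim O_w$. This triangularity gives uniqueness.

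In (i), all the operators $J$ are regular at $\mathfrak p$, which gives sufficiency. If some $f_w\notin\Lambda_{\mathfrak p}$, choose such a $w$ with $\dim O_w$ maximal. The above $\varphi$ then shows that $h$ is not regular.

For (ii), regularity is preserved by $h\mapsto f'hf$ with $f'\in\Lambda_{\mathfrak p}$ and $f\in\Lambda$. This operation multiplies $h_w$ by $f'w(f)$. If $w'\notin\{w,w_\alpha w\}$, there is $f\in\mathfrak a$ with $w(f)-w'(f)\notin\mathfrak p$. The Chinese remainder theorem therefore separates the cosets $\{w,w_\alpha w\}$.

For (iii), we first note that $\mathrm{Hom}_{\overline M}(\hat\sigma',\hat\sigma)=\mathrm{Hom}_{\overline M}(\sigma',\sigma)\otimes\Lambda$ for irreducible $\sigma'$. Indeed, a nonzero map forces the central characters to agree. It then commutes with the elements $\exp H(z)-1$ for $z\in Z(\overline M)$, which generate $\mathfrak m$, and so it is $\Lambda$-linear.

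By the geometric lemma, $r_{P'}I_P\hat\sigma$ is filtered by the conjugates ${}^w\hat\sigma$. Frobenius reciprocity now shows that the Hom space is finite over $\Lambda$, of rank at most $|W_\sigma|$. Hence each of its elements has the form (3.1). Finally, $\mathcal P$ is free over $\Lambda$, and $\Lambda$ is the intersection of its localizations at height one primes. ∎

Let $\mathcal H^\circ\subset\mathcal H$ consist of the elements whose entries (3.1) involve only $w\in W^0$. Since $h_w$ is $w$-semilinear over $\mathcal K$, this is a subalgebra normalized by the homogeneous units. It commutes with $\mathbb D_1$, because $W^0\subset W^\natural$. As in (2.2), $R^\diamondsuit$ acts on it, with $uh=x(h)u$ for $u\in\mathbb D_x$.

**Proposition 3.3.** *Multiplication gives isomorphisms*
$$\mathcal H=\bigoplus_{x\in R_\sigma}\mathcal H^\circ\otimes\mathbb A_x,\qquad\mathcal D=\bigoplus_{x\in R^\diamondsuit}\mathcal H^\circ\otimes\mathbb D_x,\qquad\epsilon\mathcal D\epsilon=\bigoplus_{x\in R_{\sigma_0}}\mathcal H^\circ\otimes\mathbb B_x.$$

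*Proof.* If $h\in\mathcal H$, then by Lemma 3.2 its partial sum over each coset $W^0x$ also lies in $\mathcal H$. This proves the first equality.

The weight $\xi$ part of $\mathcal D$ vanishes unless $\sigma\otimes\xi\simeq{}^x\sigma$ for some $x\in R^\diamondsuit$, by the geometric lemma. In that case it equals $\mathcal Hu$ for a unit $u\in\mathbb D_x^\xi$. This proves the second equality, and the third follows. ∎

In particular, the same construction applied to $(\overline G_0,\sigma_0)$ gives $\epsilon\mathcal P$ and the same algebra $\mathcal H^\circ$.

### 3.3. Presentations

Let $\mathcal C$ be the category of finite length representations of $\overline G$ on which $Z(\overline G)$ acts as on $\sigma$, and whose irreducible subquotients have cuspidal support $\sigma$. Let $\mathcal C_0$ be the category of finite length representations of $\overline G_0$ whose irreducible subquotients have as cuspidal support a constituent of $\sigma|_{\overline M_0}$.

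**Lemma 3.4.** *The functor $\mathrm{Hom}(\mathcal P,-)$ is an equivalence from $\mathcal C$, respectively $\mathcal C_0$, to the category of finite-dimensional right modules over $\mathcal H$, respectively $\mathcal D$. Its inverse is $-\otimes\mathcal P$.*

*Proof.* By second adjointness, $\mathrm{Hom}_{\overline G}(I_P\hat\sigma,\pi)=\mathrm{Hom}_{\overline M}(\hat\sigma,\kappa)$, where $\kappa$ is the opposite Jacquet module of $\pi$. The unipotent part of the action of $Z(\overline M)$ on $\kappa$ is $\exp\circ H$ for a functorial nilpotent action of $\mathfrak a$. So this Hom space equals $\mathrm{Hom}_{\overline M}(\sigma,\exp(-H)\kappa)$, where the centre now acts semisimply. As $\sigma$ is supercuspidal, it is exact in $\pi$.

Every irreducible object of $\mathcal C$ is a quotient of some $I_P\sigma$. Thus the system $(\mathcal P/\mathfrak m^k\mathcal P)_k$ is a projective generator of the pro-category, with endomorphism ring $\mathcal H$. By Morita theory for length categories [Gab, Ch. IV], $\mathcal C$ is equivalent to the category of continuous modules of finite length. These are exactly the finite-dimensional modules, because $\mathcal H$ is finite over the central local ring $\Lambda^W$. The proof for $\mathcal C_0$ is the same. ∎

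Let $\mathbb L$ be a finite-dimensional semisimple right $\mathcal H^\circ$-module. Call a linear map $\psi:\mathbb L\to\mathbb L$ *$x$-twisted* if $\psi(vh)=\psi(v)x(h)$ for all $v\in\mathbb L$ and $h\in\mathcal H^\circ$.

**Proposition 3.5.** *Let a finite group $S^\diamondsuit$, with a homomorphism $\mathrm{pr}:S^\diamondsuit\to R^\diamondsuit$, act projectively on $\mathbb L$. Assume that for every $x\in R^\diamondsuit$ the $x$-twisted maps are exactly the span of $\mathrm{pr}^{-1}(x)$. Then $\Pi=\mathbb L\otimes_{\mathcal H^\circ}\mathcal P$ has the presentation*
$$(u\otimes[s])(v\otimes\varphi)=sv\otimes u\varphi.$$

*Proof.* The representation $\Pi$ corresponds to the module $\mathbb L\otimes_{\mathcal H^\circ}\mathcal H$. This is semisimple over $\mathcal H^\circ$, and hence over $\mathcal H$ by averaging over $R_\sigma$. By Lemma 3.4 and Proposition 3.3,
$$\mathrm{End}_{\overline G_0}(\Pi)=\mathrm{Hom}_{\mathcal H^\circ}(\mathbb L,\mathbb L\otimes_{\mathcal H^\circ}\mathcal D)=\bigoplus_{x\in R^\diamondsuit}\{x\text{-twisted maps}\}\otimes\mathbb D_x.\tag{3.2}$$
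The hypothesis now gives surjectivity. ∎

Let $\mathcal E$ be the finite set of simple right $\mathcal H^\circ$-modules. By Schur's lemma, each $E\in\mathcal E$ satisfies the hypothesis of Proposition 3.5 with $S^\diamondsuit=\mathrm{Stab}_{R^\diamondsuit}(E)$. The resulting presentation is bijective by (3.2). Denote the corresponding irreducible representations by $\pi_{E,\tau}$ and $\pi_{E,\rho}$.

**Theorem 3.6.** *As $E$ runs over representatives of $\mathcal E/R_\sigma$ and $\tau$ over all simple $\mathbb A[S_1]$-modules, $\pi_{E,\tau}$ runs exactly once over the irreducible representations with cuspidal support $\sigma$. The same holds for $\overline G_0$, with $R_{\sigma_0}$ and $\mathbb B[S_0]$. Every constituent of $\pi_{E,\tau}|_{\overline G_0}$ is $\pi_{E,\rho}$ for some $\sigma_0$ and $\rho$, and its multiplicity is given by (1.2).*

*Proof.* By Proposition 3.3 and Clifford theory, the $\mathcal H^\circ$-constituents of a simple $\mathcal H$-module form one $R_\sigma$-orbit. The module occurs in $E\otimes_{\mathcal H^\circ}\mathcal H$ exactly when $E$ belongs to that orbit. The same holds for $\epsilon\mathcal D\epsilon$. Now apply Lemma 3.4 and Proposition 2.2. ∎

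## 4. L-parameters and genuine principal series

From now on, $\mathbf G$ is split, $\mu_n\subset F^\times$, and $\overline G$ is a Brylinski–Deligne cover, with the notation of [GSS, §2.1]. We take $M=T$ and $\sigma=i(\chi)$, the irreducible representation of $\overline T$ with central character $\chi$. Write $\Phi$ for the roots, $\varpi$ for a uniformizer, and $q$ for the residue cardinality.

### 4.1. Four lattices

Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$, and normalize $t_\alpha=n_\alpha\alpha^\vee$. Let $Y_{Q,n}^{sc}$ be the lattice spanned by the $t_\alpha$. We use the standard relations
$$[y(a),y'(b)]=(a,b)_n^{B_Q(y,y')},\qquad\bar h_\alpha(a)\bar h_\alpha(b)=(a,b)_n^{Q(\alpha^\vee)}\bar h_\alpha(ab),$$
$$\bar w_\alpha\,t\,\bar w_\alpha^{-1}=t\,\bar h_\alpha(\alpha(t)^{-1})\qquad(t\in\overline T).\tag{4.1}$$

Define a homomorphism $\mathbf s:Y^{sc}_{Q,n}\otimes F^\times\to Z(\overline T)\cap\overline T_0$ by $\mathbf s(t_\alpha\otimes a)=\bar h_\alpha(a^{n_\alpha})$ for simple $\alpha$. It is $W$-equivariant by (4.1). The same formula then holds for all roots, since conjugation by $\bar w_\beta$ carries $\bar h_\alpha(b)$ to $\bar h_{w_\beta\alpha}(\pm b)\bar h_{w_\beta\alpha}(\pm1)^{-1}$. Put
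$$\chi_\alpha(a)=\chi(\bar h_\alpha(a^{n_\alpha})),\qquad\lambda(a)(y)=\chi(\mathbf s(y\otimes a)).$$

Since $B_Q(y,\alpha^\vee)=Q(\alpha^\vee)\langle\alpha,y\rangle$, the integer $n_\alpha$ divides $\langle\alpha,y\rangle$ for $y\in Y^\natural$. Hence $wy-y\in Y^{sc}_{Q,n}$ for all $w\in W$. For a lattice $L\subset Y^\natural$, put
$$W(L)=\{w\in W:\lambda(a)(wy-y)=1\text{ for all }y\in L,\ a\in F^\times\}.$$

**Lemma 4.1.** *The constituents of $\sigma|_{\overline T_0}$ are the $i(\omega)$ with $\omega=\chi$ on $Z(\overline T)\cap\overline T_0$. Their multiplicity is $e=d|d|_F^{-1/2}$, and*
$$W_\sigma=W(Y_{Q,n}),\quad W_{\sigma_0}=W(Y_{0,Q,n}),\quad W^\diamondsuit=W(Y^\diamondsuit),\quad W^\natural=W(Y^\natural).$$

*Proof.* The Hilbert symbol is perfect on $V=F^\times/F^{\times n}$. This module is projective over $\mathbf Z/n$, because $F^\times\simeq\mathbf Z\times\mu(F)\times\mathbf Z_p^{[F:\mathbf Q_p]}$ and $\mu_n\subset\mu(F)$. For $Y',Y''\in\{Y,Y_0\}$, the commutator pairing between the corresponding tori is obtained by tensoring $B_Q:Y'/n\to\mathrm{Hom}(Y'',\mathbf Z/n)$ with $V$. By flatness, the groups
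$$Z(\overline T),\qquad Z(\overline T_0),\qquad Z(\overline T)\cap\overline T_0,\qquad C:=Z_{\overline T}(\overline T_0)$$
are the preimages of the images of $L\otimes F^\times$, for $L=Y_{Q,n}$, $Y_{0,Q,n}$, $Y^\diamondsuit$, $Y^\natural$ respectively.

The character of $\sigma$ is supported on $Z(\overline T)$. This gives the list of constituents, which has $|(Y_{0,Q,n}/Y^\diamondsuit)\otimes V|$ members. The operators $\sigma(t)$ with $t\in\overline T/Z(\overline T)$ form a basis of $\mathrm{End}(\sigma)$, and those with $t\in C$ span $\mathbb D_1$. So $\dim\mathbb D_1=|(Y^\natural/Y_{Q,n})\otimes V|$. Since $|F^\times/F^{\times k}|=k^2/|k|_F$ for $k\mid n$, division gives $e^2=d^2/|d|_F$.

Let $t$ lift $y(a)$, with $y\in Y^\natural$. Induction on the length of $w$, using (4.1), gives
$$\dot w\,t\,\dot w^{-1}=t\cdot\mathbf s((wy-y)\otimes a).$$
This proves the first three equalities, since those groups are the stabilizers of $\chi$, of $\omega$, and of their common restriction. For $w\in W_\sigma$ it also gives $a_w\sigma(t)a_w^{-1}=\lambda(a)(wy-y)\,\sigma(t)$, which proves the fourth. ∎

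### 4.2. Four component groups

Each of the four lattices $L$ is the character lattice of a complex reductive group $\check G_L$ with roots $t_\alpha$. These groups have a common adjoint group $\check G$, and $\lambda$ takes values in its maximal torus.

Let $Z_L$ be the image in $\check G$ of the fixed points of $\lambda$ in $\check G_L$. By the Bruhat decomposition, $Z_L$ is generated by the torus, the root subgroups with $\chi_\alpha=1$, and representatives of $W(L)$. In particular, the four groups $Z_L$ have the same identity component $Z^\circ$.

The parameter $\phi_\chi:W_F\to{}^L\overline T\to{}^L\overline G$ acts on the root space of $t_\alpha$ by $\chi_\alpha$, via class field theory [Gao, We]. Thus its image in $\check G$ is $\lambda$, and the same holds for $\phi_\omega$. The Weil–Deligne parameters $\phi=(\phi_\chi,N)$ and $\phi_0=(\phi_\omega,N)$ are therefore given by the same elements $N\in\mathrm{Lie}\,\check G$, namely those with $\mathrm{Ad}(\lambda(a))N=|a|N$. For these we have
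$$S_\phi,\ S_{\phi_0},\ S^\diamondsuit,\ S^\natural=\pi_0\big(Z_{Z_L}(N)\big)\quad\text{for }L=Y_{Q,n},\ Y_{0,Q,n},\ Y^\diamondsuit,\ Y^\natural.\tag{4.2}$$
The first three are the groups of [GSS, §3.2], and the last equality is the definition of $S^\natural$.

### 4.3. Rank one

The following is known when $p\nmid n$ [GS] or $4\nmid n$ [Szp]. We include a proof valid in all cases.

**Lemma 4.2.** *The order of $j_\alpha$ in $t_\alpha$ is $-2$ if $\chi_\alpha=1$, is $1$ if $\chi_\alpha=|\cdot|^{\pm1}$, and is $0$ otherwise. Hence $\Sigma^0=\{\alpha:\chi_\alpha=1\}$, and the poles in Lemma 3.1 are simple.*

*Proof.* Work in $\overline M_\alpha$, with $\alpha$ positive for $P$. Put $m=n_\alpha$, $h=\bar h_\alpha$, $z=\chi_\alpha(\varpi)$ and $\{a,b\}=(a,b)_n^{Q(\alpha^\vee)}$. We compute $j_\alpha$ as a rational function of $z$. So we may assume that $|z|$ is small and that $J_{P^-|P}$ converges absolutely.

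Call a sequence $g(r)$ *negligible* if, for large $r$, it is a linear combination of terms $r^k\beta^r$ with $\beta\neq1$. A nonzero constant is not negligible. Call $g$ *geometric* if $g(r+m)=z^{-1}g(r)$ for large $r$. Then $g$, $rg$ and $\zeta^rg$ are negligible for every root of unity $\zeta$.

Let $\varphi\in I_P\sigma$ be supported on $\overline P\,\bar e_{-\alpha}(O_F)$, with constant value $v\neq0$ on $\bar e_{-\alpha}(O_F)$. Put $\varphi'=J_{P^-|P}\varphi$. Then $j_\alpha v$ is the meromorphic continuation of $\int\varphi'(\bar e_\alpha(x))\,dx$. For large $|x|$ the integrand is $|x|^{-1}\sigma(h(x))\varphi'(\bar w_\alpha)$, so the continuation of the tail $|x|>q^r$ is geometric in $r$. Thus $j_\alpha v$ differs by a negligible sequence from
$$\Psi(r)=\int_{|x|\leq q^r}\int_F\varphi(\bar e_{-\alpha}(y)\bar e_\alpha(x))\,dy\,dx.$$

Put $t=(1+xy)^{-1}$ and $u=(1-t)/x$. The Steinberg relations, including $\{t,1-t\}=1$, give
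$$\bar e_{-\alpha}(y)\bar e_\alpha(x)=\bar e_\alpha(xt)\,h(-xt)h(-x)^{-1}\,\bar e_{-\alpha}(u)=\{t,-u\}\,\bar e_\alpha(xt)h(t)\bar e_{-\alpha}(u).$$
Give $O_F^\times$ volume $1$. Up to a positive constant,
$$\Psi(r)=\int_{|t|\leq q^r}\sigma(h(t))v\int_{0\leq\mathrm{val}(u)\leq r+\mathrm{val}(1-t)}\{t,-u\}\,d^\times u\,d^\times t.$$
The inner integral vanishes unless $\{t,\cdot\}=\zeta^{\mathrm{val}(\cdot)}$ for some $\zeta\in\mu_m$. For fixed $\zeta$, these $t$ form a coset of $F^{\times m}$.

If $\zeta\ne1$, the inner integral is $(1-\zeta^{r+1+\mathrm{val}(1-t)})/(1-\zeta)$. We have $\mathrm{val}(1-t)=\mathrm{val}(t)$ for $|t|>1$. So the coset contributes $g_1(r)+\zeta^r(g_2(r)+\text{constant})$ with $g_1,g_2$ geometric, and this is negligible.

If $\zeta=1$, write $t=a^m$. The inner integral is $r+1+\mathrm{val}(1-a^m)$, and the contribution of $r+1$ is negligible. Therefore $j_\alpha$ is a nonzero constant times the continuation of
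$$\int\chi_\alpha(a)\,\mathrm{val}(1-a^m)\,d^\times a=m\int\chi_\alpha(a)\,\mathrm{val}(1-a)\,d^\times a,$$
where we used that $\chi_\alpha$ is trivial on $\mu_m$. If $\chi_\alpha$ is ramified, the last integral is a positive constant. Otherwise it equals
$$\frac q{(q-1)^2}-\frac z{(1-z)^2}=\frac{(q-z)(1-qz)}{(q-1)^2(1-z)^2}.$$
This proves the first assertion. By Lemma 3.1, a pole of order $k$ of $J_{P^-|P}$ gives a pole of order $2k$ of $j_\alpha$, while $j_\alpha$ is regular if $\alpha\notin\Sigma^0$. The second assertion follows. ∎

Consequently $Z_L/Z^\circ=W(L)/W^0$.

### 4.4. Comparison with a graded Hecke algebra

Define $\nu\in\mathfrak a^*$ by $|\chi_\alpha|=|\cdot|^{\langle\nu,t_\alpha\rangle}$. Let $\check J$ be the connected centralizer in $\check G$ of the unitary part of $\lambda$. Its roots are the $t_\alpha$ with $\alpha\in\Phi_u:=\{\alpha:\chi_\alpha=|\chi_\alpha|\}$. Let $W_u$ be its Weyl group. Then $Z_{\check J}(\nu)=Z^\circ$ and $\mathrm{Stab}_{W_u}(\nu)=W^0$.

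Fix a positive system $\Phi_u^+$. The graded Hecke algebra $\mathbb H\subset\mathbf C(\mathfrak a^*_{\mathbf C})\rtimes W_u$ is generated by the polynomials and the elements $w_\beta+t_\beta^{-1}(1-w_\beta)$, for $\beta$ simple. We use the residue description of [GKV, Theorems 1.4 and 2.5], in its additive form. A sum $\sum g_v\,v$ lies in $\mathbb H$ if and only if the following hold.

- (R1) Each $g_v$ has at most simple poles along the hyperplanes $t_\beta=0$, $\beta\in\Phi_u$, and no other poles.
- (R2) $g_v+g_{w_\beta v}$ is regular along $t_\beta=0$.
- (R3) $g_v$ vanishes along $t_\beta=1$ whenever $\beta>0$ and $v^{-1}\beta<0$.

By flatness, the same conditions describe the completion $\widehat{\mathbb H}$ at the orbit $W_u\nu$. This completion has an idempotent $1_\mu$ for each $\mu\in W_u\nu$.

Let $\Phi_P$ be the set of roots of $P$, and let $w_P\in W_u$ carry $\Phi_P\cap\Phi_u$ to $\Phi_u^+$. Every element of $W_u$ occurs as some $w_P$, so the matrix algebra
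$$\widetilde{\mathbb H}=\bigoplus_{P,P'}1_{w_{P'}\nu}\,\widehat{\mathbb H}\,1_{w_P\nu}$$
is Morita equivalent to $\widehat{\mathbb H}$. For $x\in R^\diamondsuit$, let $\bar x$ be the element of $W_ux$ preserving $\Phi_u^+$. It acts on $\mathbb H$ as a diagram automorphism, and $\bar xw_P=w_{xP}x$. So $R^\diamondsuit$ acts on $\widetilde{\mathbb H}$, by $\bar x$ on entries and by $P\mapsto xP$ on indices.

**Proposition 4.3.** *There is an $R^\diamondsuit$-equivariant isomorphism $\mathcal H^\circ\simeq\widetilde{\mathbb H}$.*

*Proof.* We first normalize the intertwining operators. Choose $c_\alpha\in\mathbf C((t_\alpha))^\times$ with $c_\alpha c_{-\alpha}=j_\alpha$ and $x(c_\alpha)=c_{x\alpha}$ for $x\in W^\diamondsuit$. We require order $-1$ if $\chi_\alpha=1$, order $1$ if $\chi_\alpha=|\cdot|$, and order $0$ otherwise.

By Lemma 4.2, this can be done one orbit at a time. The only constraint arises when $-\alpha\in W^\diamondsuit\alpha$. Then $j_\alpha$ is even, and we take $c_\alpha=\sqrt{j_\alpha}$ or $\sqrt{-j_\alpha}$ according as its order is $0$ or $-2$. The operators
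$$\mathcal N_{P'|P}=J_{P'|P}\prod_{\alpha\in\Phi_{P'}\setminus\Phi_P}c_\alpha^{-1}$$
satisfy (2.4) and $\mathcal N_{P''|P'}\mathcal N_{P'|P}=\mathcal N_{P''|P}$. They are regular, hence invertible, at $(t_\alpha)$ for $\alpha\in\Sigma^0$.

Next we construct an action of $W^0$. For $a\in\mathbb A_w$, let $\tilde a$ act on $\mathcal K\otimes I_P\hat\sigma$ by $\mathcal N_{P|wP}\,a$. The map $a\mapsto\tilde a$ is multiplicative, and $\tilde a$ commutes with all $\mathcal N_{P'|P}$.

For $\alpha\in\Sigma^0$ there is a unique $a_{w_\alpha}\in\mathbb A_{w_\alpha}$ with $\tilde a_{w_\alpha}\equiv1\pmod{t_\alpha}$ on the localization of $\mathcal P$ at $(t_\alpha)$. Lemma 3.1 gives this on $I_P\hat\sigma$ when $\alpha$ is simple for $P$, and the $\mathcal N_{P'|P}$ transport it to all $P$. The scalar $a_{w_\alpha}^2$ is then $1$, and uniqueness gives $x(a_{w_\alpha})=a_{w_{x\alpha}}$ for $x\in W^\diamondsuit$. These relations imply the Coxeter relations. So we obtain a multiplicative, $W^\diamondsuit$-equivariant family $(a_w)_{w\in W^0}$.

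Write an entry of $\mathcal K\mathcal H^\circ$ as $h=\sum_{w\in W^0}h_w$, now with $h_w=f_w\,\mathcal N_{P'|P}\,\tilde a_w$. By Lemma 3.2(i), it is regular away from the $(t_\alpha)$, $\alpha\in\Sigma^0$, exactly when the following holds. Each $f_w$ is regular there, and vanishes along $(t_\alpha)$ for every $\alpha\in\Phi_{P'}\setminus\Phi_{wP}$ with $\chi_\alpha=|\cdot|$.

We claim that $h$ is regular at $(t_\alpha)$, $\alpha\in\Sigma^0$, exactly when all $t_\alpha f_w$ and $f_w+f_{w_\alpha w}$ are regular there. Sufficiency follows from
$$f_w+f_{w_\alpha w}\tilde a_{w_\alpha}=(f_w+f_{w_\alpha w})+t_\alpha f_{w_\alpha w}\cdot t_\alpha^{-1}(\tilde a_{w_\alpha}-1).\tag{4.3}$$
Conversely, $h'=h_w+h_{w_\alpha w}$ is regular by Lemma 3.2(ii). Then so is $t_\alpha h'-h'\,w^{-1}(t_\alpha)=2t_\alpha h_{w_\alpha w}$. Hence $t_\alpha f_{w_\alpha w}$ is regular, and so is $f_w+f_{w_\alpha w}$ by (4.3).

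Finally, identify $\Lambda$ by translation with the completed local ring at $\nu$, and send
$$h\longmapsto w_{P'}\Big(\sum_wf_w\,w\Big)w_P^{-1}.$$
This map is multiplicative, and it is equivariant because $\bar xw_P=w_{xP}x$. For $v=w_{P'}ww_P^{-1}$ and $\beta=w_{P'}\alpha$ with $\alpha\in\Phi_u$, the inequalities in (R3) say that $\alpha\in\Phi_{P'}\setminus\Phi_{wP}$. So the conditions just found are exactly (R1)–(R3) at the point $w_{P'}\nu$. ∎

### 4.5. The multiplicity formula for principal series

The elements $N$ of §4.2 are the $N\in\mathrm{Lie}\,\check J$ with $[\nu,N]=N$. Put $A_N=\pi_0(Z_{Z^\circ}(N))$. Let $\mathcal B_N$ be the variety of Borel subalgebras of $\mathrm{Lie}\,\check J$ containing $\nu$ and $N$. We use the graded form of the Kazhdan–Lusztig classification ([Lus]; see also [AMS, Theorem 1]).

- The homology $H_*(\mathcal B_N)$ carries commuting actions of $\mathbb H$ and $A_N$, compatible with automorphisms of $\check J$.
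- For each irreducible $\kappa$ of $A_N$ occurring in it, the multiplicity space has a unique simple quotient $E_{N,\kappa}$.
- The map $(N,\kappa)\mapsto E_{N,\kappa}$ is a bijection from $Z^\circ$-classes of such pairs to the simple modules with central character $W_u\nu$.

We regard these as right modules, using the anti-involution fixing the generators. Of the two usual normalizations, we take the one in which a regular nilpotent element gives the Steinberg module. Say that $\tau$ or $\rho$ is of *Springer type* if all constituents of its restriction to $A_N$ occur in $H_*(\mathcal B_N)$.

**Theorem 4.4.** *For each $N$ there is a representation $\Pi_N$ with a presentation whose four groups are those of (4.2). The $\tau$ and $\rho$ that occur are exactly those of Springer type.*

*As $N$ runs over representatives of the $Z_{Y_{Q,n}}$-orbits, the $\pi_\tau$ run exactly once over the irreducible subquotients of $I(\chi)$. The same holds for the $\pi_\rho$ and $I(\omega)$, with $Z_{Y_{0,Q,n}}$. Every constituent of $\pi_\tau|_{\overline G_0}$ is $\pi_\rho$ for the same $N$ and some $\omega,\rho$. Its multiplicity is given by (1.2), with $e=d|d|_F^{-1/2}$.*

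*Proof.* Let $\mathbb L_N=\bigoplus_\kappa\kappa\otimes E_{N,\kappa}$ be the largest semisimple quotient of $H_*(\mathcal B_N)$. By Proposition 4.3 we may view it as an $\mathcal H^\circ$-module.

The natural map $\mathrm{pr}:S^\diamondsuit\to Z_{Y^\diamondsuit}/Z^\circ=R^\diamondsuit$ has kernel $A_N$. By Lemma 4.1, the preimages of $R_\sigma,R_{\sigma_0},R^\natural$ are $S_\phi,S_{\phi_0},S^\natural$.

An element $g\in Z_{Y^\diamondsuit}$ over $x\in R^\diamondsuit$ normalizes $\check J$, fixes $\nu$, and induces the diagram automorphism $\bar x$. It therefore gives an $x$-twisted isomorphism $\mathbb L_N\to\mathbb L_{gN}$. In particular, $S^\diamondsuit$ acts on $\mathbb L_N$.

By the classification, a nonzero $x$-twisted endomorphism of $\mathbb L_N$ exists only if $gN\in Z^\circ N$, that is, only if $x\in\mathrm{pr}(S^\diamondsuit)$. Moreover, $\mathbf C[A_N]$ maps onto $\mathrm{End}_{\mathcal H^\circ}(\mathbb L_N)$, since the $E_{N,\kappa}$ are distinct. So Proposition 3.5 applies, with trivial cocycle $c$, to $\Pi_N=\mathbb L_N\otimes_{\mathcal H^\circ}\mathcal P$.

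By (3.2), the kernel of the presentation is generated by the annihilator of $\mathbb L_N$ in $\mathbf C[A_N]$. This identifies the $\tau$ and $\rho$ that occur. Exhaustion and uniqueness follow from the classification, as in the proof of Theorem 3.6. Proposition 2.2 and Lemma 4.1 give the multiplicity. ∎

The labels depend on the choice of the $c_\alpha$. Applying the construction directly to $(\overline G_0,\omega)$, with the same $c_\alpha$, gives $\epsilon\Pi_N$ with the same labels.

## 5. Unramified L-packets

Assume that $p\nmid n$. Fix a splitting of $\overline G$ over $K=\mathbf G(O_F)$, and take the representatives $\dot x$ in its image. Let $\chi$ be unramified. We now index the Weyl groups and R-groups by $\chi,\omega$ in place of $\sigma,\sigma_0$.

### 5.1. When three groups suffice

**Lemma 5.1.** *There are multiplicative families of generators $a_w\in\mathbb A_w$, $w\in W_\chi$, and $b_w\in\mathbb B_w$, $w\in W_\omega$, such that $b_w=a_w\epsilon$ and $x(a_w)=a_{xwx^{-1}}$ for all $w\in W^\natural$ and $x\in W^\diamondsuit$.*

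*Proof.* Since the $\dot x$ multiply correctly modulo $\mathbf T_0(O_F)$, the algebra $\mathbb D$ acts on the space $V^0$ of $\mathbf T_0(O_F)$-fixed vectors in $\sigma$. Let $v$ span the $\mathbf T(O_F)$-fixed line, and normalize $a_w$ by $a_wv=v$.

The vectors $\sigma(y(\varpi))v$ with $y\in Y/Y_{Q,n}$ form a basis of $\mathbf T(O_F)$-eigenvectors. Such a vector lies in $V^0$ exactly when $y\in Y^\natural$. Hence $V^0=\mathbb D_1v$. For $w\in W^\natural$, it follows that $a_w$ is the unique element of $\mathbb A_w$ acting trivially on $V^0$. This proves equivariance.

If $\omega$ is unramified, normalize $b_w$ to fix the line $\epsilon V^0$. Then $b_w=a_w\epsilon$ for $w\in W^\natural$. Every other choice of $\epsilon$ is conjugate to one of this kind by some $t\in\overline T$. Conjugation by $t$ acts on each weight space of $\mathbb D$ by a scalar and fixes every $\mathbb A_w$, so it transports the $b_w$ as required. ∎

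Thus $\tau$ and $\rho$ are ordinary representations, and ${}^x\rho$ is the ordinary conjugate. The groups $S_\phi$ and $S_{\phi_0}$ are normal in $S^\diamondsuit$, by Lemma 4.1. By Mackey's formula, the right sides of (1.1) and (1.2) therefore agree whenever $S^\natural=S_\phi\cap S_{\phi_0}$.

Let $\chi$ be unitary and $\omega$ unramified. Then $N=0$, and the component groups are the R-groups. They are abelian: if $\tilde t\in\check G_{sc}$ lifts $\lambda(\varpi)$, then $w\mapsto w^{-1}(\tilde t)/\tilde t$ embeds $R^\diamondsuit$ in $Z(\check G_{sc})$, by Steinberg's connectedness theorem.

In Theorem 2.3, normalize the intertwining operators by the Gindikin–Karpelevich factors [Gao]. These depend only on the $\chi_\alpha$, so the cocycle $c$ is trivial. The elements $a_w$ and $b_w$ then act by the operators fixing the spherical vectors, and the labelling is that of [GSS, §4.4]. We obtain the corrected form of [GSS, Theorem 1.6]:
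$$\dim\mathrm{Hom}_{\overline G_0}(\pi_\rho,\pi_\tau)=\begin{cases}\dfrac{d\,|R^\natural|\,|R^\diamondsuit|}{|R_\chi|\,|R_\omega|}&\text{if }\tau=\rho\text{ on }R^\natural,\\[2mm]0&\text{otherwise.}\end{cases}\tag{5.1}$$

**Theorem 5.2.** *If $Y^\natural=Y_{Q,n}+Y_{0,Q,n}+Y^W$, then (1.1) holds with $e=d$ for all irreducible subquotients of unramified principal series. For unitary $\chi$ it also holds with the labelling of [GSS].*

*Otherwise there are unitary unramified $\chi,\omega$ for which (1.1) fails, for every labelling of the constituents by the characters of the R-groups and every constant $e$.*

*Proof.* If the equality holds, then $W(Y^\natural)=W(Y_{Q,n})\cap W(Y_{0,Q,n})$. Hence $S^\natural=S_\phi\cap S_{\phi_0}$ for every parameter, and the assertions follow from Theorem 4.4 and (5.1).

Suppose that it fails. The projection $Y\to Y_0\otimes\mathbf Q$, whose kernel is $Y^W$, maps $Y^\natural$ into the weight lattice of $\check G_{sc}$. By assumption, $Y_{Q,n}+Y_{0,Q,n}$ has a strictly smaller image, and this image contains the root lattice. So some $z\in Z(\check G_{sc})$ is killed by $Y_{Q,n}+Y_{0,Q,n}$ but not by $Y^\natural$.

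Let $\tilde t$ be the exponential of the barycentre of an alcove for the compact form of $\check G_{sc}$. The centre acts on the alcove by affine symmetries, so $w^{-1}(\tilde t)=z\tilde t$ for some $w\in W$. Choose a unitary unramified $\chi$ such that $\tilde t$ lifts $\lambda(\varpi)$. This is possible because $\mu_n\times\mathbf s(Y^{sc}_{Q,n}\otimes\varpi)$ embeds in the abelian group $Z(\overline T)/(Z(\overline T)\cap K)$.

Then $\lambda(\varpi)(wy-y)=y(z)$ for $y\in Y^\natural$. So $w$ lies in $W_\chi\cap W_\omega$ but not in $W^\natural$. Since $W^0\subset W^\natural$, we get $R^\natural\subsetneq R_\chi\cap R_\omega$.

By (5.1), each $\pi_\tau$ contains exactly $[R_\omega:R^\natural]$ distinct constituents of $I(\omega)$. The right side of (1.1) is nonzero for at most $[R_\omega:R_\chi\cap R_\omega]$ characters $\rho$, which is fewer. ∎

### 5.2. Covers of $\mathrm{GL}_r$

For $\mathrm{GL}_r$ we have $Y^\natural=n_\alpha Y+Y^W$. So the criterion holds whenever $n_\alpha Y\subset Y_{Q,n}$. This includes the Kazhdan–Patterson and Savin covers.

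**Example 5.3.** Let $n=4$, let $p$ be odd, and let $\overline G$ be the cover of $\mathrm{GL}_2$ with cocycle $(\det g,\det g')_4$. It is the Brylinski–Deligne cover with $Q(y)=(y_1+y_2)^2$, and $\overline G_0=\mathrm{SL}_2(F)\times\mu_4$. We have
$$Y_{Q,n}=\{y:y_1+y_2\text{ even}\},\qquad Y_{0,Q,n}=Y^\diamondsuit=Y_0,\qquad Y^\natural=Y,\qquad d=2.$$

Let $\vartheta$ be a unitary unramified genuine irreducible representation of the corresponding cover of $F^\times$, pulled back by the determinant. It has dimension $2$, and $\vartheta\otimes\vartheta^\vee$ is the sum of the four characters $\xi\circ\det$ with $\xi^2=1$. Let $\eta$ be the unramified quadratic character, and let $\pi=1\times\eta$ be the linear principal series. Then $\pi|_{\mathrm{SL}_2}=\rho_+\oplus\rho_-$, where $\rho_\pm$ are distinct and conjugate under $\mathrm{GL}_2(F)$.

The representation $I(\chi)=\pi\otimes\vartheta$ is a unitary unramified principal series. Its endomorphism algebra is $\bigoplus_{\xi^2=1}\mathrm{Hom}(\pi,\pi\otimes\xi)$, of dimension $2$. So it has two constituents, and its restriction to $\mathrm{SL}_2(F)$ is $2\rho_+\oplus2\rho_-$. The restriction of each constituent is invariant under conjugation by $\mathrm{GL}_2(F)$, and so it equals $\rho_+\oplus\rho_-$.

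Here $R_\chi=R_\omega=R^\diamondsuit=\mathbf Z/2$. Formula (1.1) would make the two restrictions $2\rho_+$ and $2\rho_-$. Formula (5.1), with $R^\natural=1$, gives the correct answer. The step that fails in [GSS, §4.4] is the identification of the normalized operator for $\chi$ with a direct sum of copies of those for the $\omega$. It omits the action on the multiplicity space, which here has trace zero.

The splitting of $\overline G_0$ is not essential. For $Q(y)=(y_1-y_2)^2$ and $n=4k$ with $k$ odd, we have $n_\alpha=k$, and
$$Y_{Q,n}+Y_{0,Q,n}+Y^W=\{y:2k\mid y_1-y_2\}\subsetneq\{y:k\mid y_1-y_2\}=Y^\natural.$$

**Example 5.4.** For ramified $\chi$, projective representations do occur. Take the cocycle $(\det g,\det g')_4$ on $\mathrm{GL}_4$, and let $\pi$ be induced from the four characters $\xi$ with $\xi^2=1$. The algebra $\mathrm{End}(\pi\otimes\vartheta)$ is spanned by the tensor products of the intertwiners $\pi\to\pi\otimes\xi$ and $\vartheta\to\vartheta\otimes\xi$. The former commute, since $\pi|_{\mathrm{SL}_4}$ is multiplicity free [Tad]. The latter anticommute for distinct nontrivial $\xi$. Hence $\mathrm{End}(\pi\otimes\vartheta)\simeq M_2(\mathbf C)$, although $R_\chi$ is abelian of order $4$.
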